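# A Short Proof of the Stability of Conical Shocks in Steady Supersonic Isothermal Flows past Lipschitz Perturbed Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen, Kuang, and Zhang on the global existence and asymptotic behavior of $BV$ entropy solutions for steady isothermal potential flow past an axisymmetric Lipschitz cone at large Mach number. We take the distance from the axis as the time variable and a normalized stream function as the space variable. The cone and the unknown leading shock then become the two sides of a fixed strip, and the self-similar flows become steady states. At large Mach number $M$ the geometric source is exponentially weak, whereas the shock absorbs a fraction of order $1/M$ of each incident wave. Hence Glimm's functional with two exponential weights decreases, and its decrease also gives the asymptotic behavior. The slope of the cone only needs to have small total variation, without a weight.

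**Key words.** Conical shocks, supersonic isothermal flow, Lipschitz cones, stream function, entropy solutions, Glimm scheme, asymptotic stability.

**AMS subject classifications.** 35B07, 35B20, 35D30, 35L65, 76J20.

## 1. Introduction

A uniform supersonic stream that meets a sufficiently sharp circular cone produces an attached conical shock, behind which the flow is self-similar [9]. This paper concerns the stability of that pattern when the generating line of the cone is replaced by a nearby Lipschitz curve.

We scale the sound speed and the incoming density to one, so that the incoming velocity is $U_\infty=(M,0)$, where $M$ is the Mach number. Let $x$ be the axial coordinate and $y>0$ the distance from the axis. The velocity $U=(u,v)$ of an axisymmetric isothermal potential flow satisfies
$$
(\rho u)_x+(\rho v)_y=-\frac{\rho v}{y},\qquad v_x-u_y=0,\qquad \rho=e^{(M^2-q^2)/2},\quad q^2=u^2+v^2. \tag{1.1}
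$$
We write this as $W_x+H_y=G$, with $W=(\rho u,v)$, $H=(\rho v,-u)$, and $G=(-\rho v/y,0)$. The map $U\mapsto W$ is a diffeomorphism of $\{u>1\}$ onto
$$
\mathcal D=\big\{W:\ 0<W_1<e^{(M^2-1-W_2^2)/2}\big\}.
$$

We assume the following.

**(H₁)** The generating curve $y=b(x)$ is Lipschitz, $b(x)=b_0x$ on $[0,x_0]$ for some $b_0,x_0>0$, and $\varepsilon:=T.V.\{b'_+;[0,\infty)\}$ is finite.

**(H₂)** $M>1$.

The problem is posed in $\Omega=\{x\ge0,\ y>b(x)\}$, with
$$
U=U_\infty\ \text{ on } x=0,\qquad v=b'(x)u\ \text{ on } y=b(x). \tag{1.2}
$$
A *convex entropy pair* is a pair $(\mathcal E,\mathcal Q)$ of $C^2$ functions on $\mathcal D$ with $\nabla^2\mathcal E\ge0$ and $\nabla\mathcal Q=\nabla\mathcal E\,\nabla_WH$. We regard such functions also as functions of the state.

**Definition 1.1.** A function $U\in(BV_{\rm loc}\cap L^\infty)(\Omega)$ with $u>1$ is an *entropy solution* of (1.1)–(1.2) if
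$$
\iint_\Omega\big(\mathcal E\phi_x+\mathcal Q\phi_y+\nabla\mathcal E\cdot G\,\phi\big)\,dx\,dy+\int_0^\infty\mathcal E(U_\infty)\phi(0,y)\,dy\ge0 \tag{1.3}
$$
for compactly supported Lipschitz functions $\phi\ge0$ on $\mathbb R^2$ in both of the following cases:

(i) $(\mathcal E,\mathcal Q)=\pm(\rho u,\rho v)$ and $\phi$ is arbitrary;

(ii) $(\mathcal E,\mathcal Q)$ is any convex entropy pair and $\phi=0$ on the cone.

Case (i) is the weak form of the mass equation with the slip condition. Case (ii) contains the second equation, through the pairs $\pm(v,-u)$. The restriction on $\phi$ in (ii) is not written in [3], but it is made in [4] and is necessary: without it, the tangential velocity would have to vanish on the cone.

Let $\Theta(s)$ be the state behind a shock of slope $s$ in the incoming flow. Let $\varpi_\vartheta(y/x)$ be the supersonic self-similar flow past the straight cone of half-angle $\vartheta$, continued smoothly a little beyond the cone and the shock; it is constructed in §3. Put $\theta_0=\arctan b_0$, and let $s_0$ be the shock slope of $\varpi_{\theta_0}$.

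**Theorem 1.2 (Main theorem).** *For each $b_0>0$ there is $M_0$ with the following property. For each $M\ge M_0$ there are $\varepsilon_0,C>0$ such that the statements below hold whenever* (H₁) *holds with $\varepsilon\le\varepsilon_0$.*

(i) (Global existence) *Problem* (1.1)–(1.2) *has an entropy solution with*
$$
\sup_{x>0}\,T.V.\{U(x,y):\ y>b(x)\}\le C. \tag{1.4}
$$
*It has a leading shock $y=\chi(x)=\int_0^xs(\tau)\,d\tau$, with $\chi(x)>b(x)$ for $x>0$, beyond which $U=U_\infty$. Moreover,*
$$
\sup|s-s_0|+T.V.\,s+\sup_{b(x)<y<\chi(x)}|U(x,y)-\varpi_{\theta_0}(y/x)|\le C\varepsilon. \tag{1.5}
$$

(ii) (Asymptotic behavior) *Let $b'_\infty=\lim_{x\to\infty} b'_+(x)$, $s_\infty=\lim_{x\to\infty} s(x)$, and $\varpi=\varpi_{\arctan b'_\infty}$. Then $\varpi(s_\infty)=\Theta(s_\infty)$, $\varpi(b'_\infty)\cdot(-b'_\infty,1)=0$, and, for every center $X^*\in\mathbb R$,*
$$
\lim_{x\to\infty}\ \sup_{b(x)<y<\chi(x)}\Big|U(x,y)-\varpi\Big(\frac{y}{x-X^*}\Big)\Big|=0. \tag{1.6}
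$$

After the reflection $(y,v)\mapsto(-y,-v)$, this contains the main theorem of Chen–Kuang–Zhang [3]. That theorem assumes that $\int_0^\infty(1+|b|)\,|db'_+|$ is small, which implies that $\varepsilon$ is small, and it states (1.6) for one particular center. As in [3], the admissible size of the perturbation depends on $M$.

For smooth cones, local solutions were obtained by S. Chen [5], and global ones by Chen–Xin–Yin [6] and, in the isothermal case, by Cui–Yin [10]. The $BV$ theory began with Lien–Liu [15], who used conical flows with varying centers in a Glimm scheme for slender cones. Wang–Zhang [19] treated large vertex angles for adiabatic exponents in $(1,3)$, and [3] treated the isothermal case. Chen–Pu–Zhang [4] later solved an inverse problem with the center kept at the vertex. In all these $BV$ constructions the leading shock is tracked as a free boundary.

The proof in [3] uses several functionals for the changes of center and one for the position of the shock. It also needs an inequality $|K_{\rm r}|(|K_{\rm w}|+|K_{\rm s}||\mu_{\rm w}|)<1$ between four interaction coefficients, and the Glimm–Lax theory for part (ii). The inequality is delicate: with the expansions printed in §6 of the arXiv version, the terms of order $1/M$ on its left side cancel. We use none of these ingredients and no result of [3].

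Our starting point is that the stream function $\psi$ is known on the shock. It equals $y^2/2$ there, because the incoming flow is uniform. At large $M$ the lines $y=\text{const}$ are space-like behind the shock. In the variables $t=2\ln y$ and $\xi=2\psi/y^2$, the problem is therefore an autonomous balance law on the fixed interval $0<\xi<1$, and the position of the shock does not enter it. The only reflection estimate needed is a lower bound for the slope of the shock polar.

Several of the tools are borrowed. The stream function is a classical independent variable in hypersonic shock-layer theory [12]; see Wagner [18] for Lagrangian changes of variables in weak solutions. The use of steady solutions in the cells of Glimm's scheme [11] is due to Liu [16], and we sample on an unstaggered grid as in Colella [7]. Exponential weights in Glimm's functional were used for dissipative boundary conditions by Coron–Ervedoza–Ghoshal–Glass–Perrollaz [8]. The only results on conservation laws that we quote are the standard facts (R1)–(R3) in §4.

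In §2 we change variables, and in §3 we construct the background flows. The Riemann problems, the scheme, and the interaction estimates are in §4, §5, and §6. Part (i) of the theorem is proved in §7, and part (ii) in §8.

## 2. Reformulation and the Homogeneous System

For a state with $u>1$ and $v>1$, set
$$
\theta=\arctan\frac vu,\qquad \mu=\arcsin\frac1q,\qquad P=-\int_1^q\frac{\sqrt{r^2-1}}{r}\,dr,\qquad w_\pm=\theta\pm P.
$$
Then $0<\theta-\mu<\theta+\mu<\pi/2$ and $dP=-\cot\mu\,dq/q$. We identify the state with $Z=(w_-,w_+)$. In this plane we use the $\ell^1$ norm and the coordinate vectors $e_\pm$. Define
$$
V=\frac{M}{\rho v}(1,u),\qquad F=\frac1v(u,q^2).
$$
Since $V_2/V_1=u$ and $\partial_v(\rho v)=\rho(1-v^2)<0$, the vector $V$ is also a coordinate for these states.

For a smooth solution of (1.1), define $\psi$ by $d\psi=(y\rho/M)(u\,dy-v\,dx)$, and put $t=2\ln y$ and $\xi=2\psi/y^2$. Solving for $dx$ gives
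$$
dx=(F_1-\xi V_1)\,dy-\frac y2V_1\,d\xi,\qquad u\,dx+v\,dy=(F_2-\xi V_2)\,dy-\frac y2V_2\,d\xi. \tag{2.1}
$$
Since $y\partial_y=2\partial_t$, the two right-hand sides are closed forms exactly when
$$
V_t+(F-\xi V)_\xi=-\tfrac12V. \tag{2.2}
$$
Conversely, a smooth solution of (2.2) defines $x$ locally through (2.1) and gives a solution of (1.1).

After a dilation we may assume $b_0x_0=2$. Let $B=b^{-1}$ and $\theta_b(t)=\arctan b'_+(B(e^{t/2}))$. Then $\theta_b=\theta_0$ for $t\le0$, and $T.V.\,\theta_b\le\varepsilon$. We shall solve (2.2) on $\mathbb R\times[0,1]$ with the boundary conditions
$$
\theta=\theta_b(t)\ \text{ at }\xi=0,\qquad Z\text{ lies on the shock polar of }U_\infty\ \text{ at }\xi=1.
$$
The return to the physical plane is justified in §7. The homogeneous system associated with (2.2) is
$$
V_\tau+F(V)_z=0. \tag{2.3}
$$

**Lemma 2.1.** *For smooth solutions,* (2.2) *is equivalent to*
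$$
\partial_tw_\pm+(\lambda_\pm-\xi)\partial_\xi w_\pm=\mp\frac{\sin\theta\sin\mu}{2\sin(\theta\pm\mu)},\qquad \lambda_\pm=\pm\frac{\rho}{M\sin(\theta\pm\mu)}. \tag{2.4}
$$
*System* (2.3) *has eigenvalues $\lambda_\pm$ and Riemann coordinates $w_\pm$. It is genuinely nonlinear, with $\partial\lambda_\pm/\partial w_\pm>0$.*

*Proof.* Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives in the directions with angles $\theta$ and $\theta+\pi/2$. System (1.1) reads
$$
\partial_\parallel\theta+\tan\mu\,\partial_\perp P=0,\qquad \cot\mu\,\partial_\parallel P+\partial_\perp\theta=-\frac{\sin\theta}{y}.
$$
Equivalently, $(\cos\mu\,\partial_\parallel\pm\sin\mu\,\partial_\perp)w_\pm=\mp\sin\theta\sin\mu/y$. Along the directions in this formula, $y$ and $\psi$ change at the rates $\sin(\theta\pm\mu)$ and $\pm y\rho/M$. Hence $d\xi/dt=\lambda_\pm-\xi$, and (2.4) follows. Comparing (2.4) with $V_t+(DF-\xi)V_\xi=V/2$ identifies the eigenvalues and the Riemann coordinates.

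Finally, $\partial_P\ln\rho=1/(\sin\mu\cos\mu)$ and $\partial_P\mu=\tan^2\mu$, so that
$$
2\frac{\partial\lambda_\pm}{\partial w_\pm}=(\partial_\theta\pm\partial_P)\lambda_\pm=\frac{\rho\sin\theta}{M\sin\mu\cos^2\mu\,\sin^2(\theta\pm\mu)}>0.\qquad\square
$$

We next transform the entropies. Given a convex entropy pair $(\mathcal E,\mathcal Q)$, set
$$
\eta=\mathcal QV_1,\qquad \omega=\mathcal QF_1-\mathcal E,\qquad f(\xi,Z)=\omega-\xi\eta,\qquad S=-\frac\eta2-\frac M2\partial_{W_1}\mathcal E.
$$
We use an identity of Lax [14]. Along a Hugoniot curve $H(W)-H(W_0)=s(W-W_0)$ issuing from $W_0$, we have $dH=s\,dW+(W-W_0)\,ds$. Therefore
$$
d\big\{\mathcal Q(W)-\mathcal Q(W_0)-s(\mathcal E(W)-\mathcal E(W_0))\big\}=\big\{\mathcal E(W_0)-\mathcal E(W)-\nabla\mathcal E(W)\cdot(W_0-W)\big\}\,ds. \tag{2.5}
$$
The coefficient of $ds$ is nonnegative if the segment from $W_0$ to $W$ lies in $\mathcal D$.

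**Lemma 2.2.** (i) *Smooth solutions of* (2.2) *satisfy $\eta_t+f_\xi=S$.*

(ii) *The admissible solution of a Riemann problem for* (2.3) *with sufficiently close states satisfies, as a function of $\varsigma=z/\tau$,*
$$
(\omega-\varsigma\eta)'+\eta\le0 \tag{2.6}
$$
*in distributions. The required closeness does not depend on the convex pair.*

*Proof.* By (2.1),
$$
\mathcal E\,dy-\mathcal Q\,dx=-f\,dy+\tfrac y2\eta\,d\xi,\qquad dx\wedge dy=\tfrac y2V_1\,dy\wedge d\xi.
$$
Taking the exterior derivative of the first identity and using $\mathcal E_x+\mathcal Q_y=\nabla\mathcal E\cdot G$ gives (i). The coefficient of $V_\xi$ in (i) shows that $D\omega=D\eta\,DF$. So equality holds in (2.6) away from shocks.

Consider a weak shock of speed $\varsigma$. The jump conditions say that $1/s:=F_1-\varsigma V_1$ and $F_2-\varsigma V_2=v+u/s$ agree on the two sides. On either side,
$$
\varsigma=\frac\rho M\Big(u-\frac vs\Big).
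$$
Thus the two states satisfy the Rankine–Hugoniot conditions of (1.1) with slope $s$, which is close to $\tan(\theta\pm\mu)>0$. Fix the left state $W_0$. The last formula makes $s$ an increasing function of $\varsigma$, and $\varsigma$ decreases along the admissible shock curve by genuine nonlinearity. By (2.5), the jump of $\mathcal Q-s\mathcal E$ from left to right is nonpositive. Since $\omega-\varsigma\eta=(\mathcal Q-s\mathcal E)/s$, this is (2.6). $\square$

## 3. Properties of the Background Solutions

Let $d=\frac14\min\{\theta_0,\frac\pi2-\theta_0\}$ and
$$
\mathcal R=\big\{|\theta-\theta_0|\le2d,\ \ |\arccos(q/M)-\theta_0|\le2d\big\}.
$$
This is a rectangle in $(\theta,P)$, so it is convex in $Z$. In this section $M$ is large, and the constants in $O(\cdot)$ depend only on $b_0$.

On $\mathcal R$, both $u$ and $v$ are comparable to $M$, and
$$
\rho\ge e^{M^2\sin^2(\theta_0/2)/2},\qquad \partial_P\ln\rho=O(M).
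$$
In particular, any fixed power of $M$ divided by $\rho$ is $O(M^{-3})$.

**Lemma 3.1.** *In $\mathcal R$, the shock polar of $U_\infty$ is a curve $\theta=\Pi(P)$ with*
$$
\Pi=\arccos(q/M)+O(M^{-3}),\qquad \frac1M\le\Pi'\le1. \tag{3.1}
$$
*For a state $Z$ on this curve, the shock slope $s=s(Z)$ satisfies $1/s=(F_1-V_1)(Z)$. For every convex entropy pair,*
$$
(\mathcal Q-s\mathcal E)(Z)\ge(\mathcal Q-s\mathcal E)(U_\infty). \tag{3.2}
$$

*Proof.* 1. Across a shock of slope $s=\tan\beta$, the tangential velocity $M\cos\beta$ is continuous, and the normal velocity drops from $\nu=M\sin\beta$ to $\nu/\rho$. By the Bernoulli law,
$$
\nu^2=\frac{2\ln\rho}{1-\rho^{-2}}=\frac{M^2-q^2}{1-\rho^{-2}},\qquad
u=M-\frac{\nu^2}{M}\Big(1-\frac1\rho\Big)=\frac{q^2}{M}+\frac{M^2-q^2}{M(1+\rho)}. \tag{3.3}
$$
Such a shock exists for given $\rho>1$ if $\nu<M$, that is, if $\rho q>M$. This holds in $\mathcal R$. Hence
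$$
\cos\Pi=\frac qM+\frac{M^2-q^2}{Mq(1+\rho)}.
$$
The last term and its $P$-derivative are $O(M^{-3})$, so
$$
\Pi'=\frac{1}{\cos\mu\,\sqrt{M^2-q^2}}+O(M^{-3}).
$$
Since $M\sin(\theta_0-2d)\le\sqrt{M^2-q^2}\le M\sin(\theta_0+2d)$, we obtain (3.1). The mass condition $s(\rho u-M)=\rho v$ is the same as $1/s=F_1-V_1$.

2. Follow the polar from $U_\infty$ to $Z$ with $\rho$ as the parameter. By (3.3), $s$ increases and $u$ decreases, so $u>1$ along the whole arc. Also $\rho u\ge M$ there, because $s(\rho u-M)=\rho v\ge0$. A point of $\mathcal D$ stays in $\mathcal D$ when $|W_2|$ is decreased or $W_1$ is decreased to a positive value. Thus the segments from $(M,0)$ to the points of the arc lie in $\mathcal D$, and (2.5) gives (3.2). $\square$

By (2.4), the *steady* solutions of (2.2), those independent of $t$, solve
$$
Z'=g(\xi,Z),\qquad g_\pm=-\frac{M\sin\theta\sin\mu}{2\big(\rho\mp M\xi\sin(\theta\pm\mu)\big)}.
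$$
On $[-1,2]\times\mathcal R$ we have $|g|+\|D_Zg\|=O(M^{-3})$. In particular,
$$
\|D_Zg\|\le\frac{\kappa}{100},\qquad\text{where }\kappa:=\frac1{2M}\le\frac14. \tag{3.4}
$$

**Lemma 3.2.** *There is a smooth family of steady solutions $\bar Z_\vartheta:[-1,2]\to\operatorname{int}\mathcal R$, $|\vartheta-\theta_0|\le d/2$, such that $\bar Z_\vartheta(0)$ has flow angle $\vartheta$ and $\bar Z_\vartheta(1)$ lies on the shock polar.*

*Proof.* Let $\mathcal I$ be the interval of values of $P$ for which $|\arccos(q/M)-\theta_0|\le d$. For $p\in\mathcal I$, let $Z(\xi;p)$ be the steady solution with $(\theta,P)=(\Pi(p),p)$ at $\xi=1$. This state has distance at least $d/2$ from $\partial\mathcal R$. Hence the solution exists on $[-1,2]$, and it differs from its value at $\xi=1$ by $O(M^{-3})$, together with its $p$-derivative. Its flow angle $A(p)$ at $\xi=0$ therefore satisfies
$$
A=\Pi+O(M^{-3}),\qquad A'=\Pi'+O(M^{-3})\ge\frac1{2M}. \tag{3.5}
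$$
So $A$ is a diffeomorphism of $\mathcal I$ onto an interval containing $[\theta_0-d/2,\theta_0+d/2]$. Set $\bar Z_\vartheta=Z(\cdot\,;A^{-1}(\vartheta))$. $\square$

These steady solutions are the conical flows. Indeed, put
$$
\bar x_\vartheta(\xi)=(F_1-\xi V_1)(\bar Z_\vartheta(\xi))=\frac{\rho u-M\xi}{\rho v}>0.
$$
By (2.2),
$$
\bar x_\vartheta'=-\tfrac12V_1(\bar Z_\vartheta)<0,\qquad \bar x_\vartheta(0)=\cot\vartheta,\qquad \bar x_\vartheta(1)=1/s(\bar Z_\vartheta(1)). \tag{3.6}
$$
Hence $x=y\bar x_\vartheta(\xi)$ solves (2.1). We define $\varpi_\vartheta(1/\bar x_\vartheta(\xi))$ to be the velocity of $\bar Z_\vartheta(\xi)$, for $-1\le\xi\le2$. This is a self-similar solution of (1.1) that satisfies the slip condition at $\xi=0$ and the shock conditions at $\xi=1$. It is the supersonic solution given by the shooting method of [9], which is the background solution of [3].

Write $\bar Z=\bar Z_{\theta_0}$ and $\Lambda=\rho(\bar Z(1))/\sqrt M$. Along $\bar Z$, the variable $P$ changes by $O(M^{-3})$, so $\rho$ changes by a factor $1+O(M^{-2})$. Thus, for $0\le\xi\le1$ and states near $\bar Z(\xi)$,
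$$
1<\pm(\lambda_\pm-\xi)<\frac\Lambda2,\qquad \frac{\rho u}{M}-\xi>2\Lambda. \tag{3.7}
$$

From now on $M$ is fixed so large that all the statements of this section hold. Constants may depend on $b_0$ and $M$.

## 4. Riemann Solutions for the Homogeneous System

We call the $\lambda_+$-waves *forward* and the $\lambda_-$-waves *backward*. The *strength* of a $\lambda_\pm$-wave is the jump of $w_\pm$ across it, from left to right. It is positive for a rarefaction and negative for a shock.

By Lemma 2.1, the classical theory of Lax [13] and Glimm [11] applies; see also [1, 2, 17]. For sufficiently close states in $\mathcal R$, it gives the following.

**(R1)** The jump of $Z$ across a $\lambda_\pm$-wave of strength $m$ is $me_\pm+\Psi_\pm(m,Z)$. Here $Z$ may be taken to be either end state, with $\Psi_\pm$ depending on the choice. The function $\Psi_\pm$ is $C^2$, and $|\Psi_\pm|+\|D_Z\Psi_\pm\|\le Cm^2$. A shock speed lies between the characteristic speeds of its two states.

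**(R2)** Two states $Z_l,Z_r$ are joined by a unique pair of small waves, a backward one followed by a forward one. The vector of strengths $\alpha=(\alpha^-,\alpha^+)$ is a $C^2$ function of $(Z_l,Z_r)$, and $\alpha=Z_r-Z_l+O(|Z_r-Z_l|^2)$.

**(R3)** If $(Z_l,Z_m)$, $(Z_m,Z_r)$, and $(Z_l,Z_r)$ have strengths $\alpha$, $\beta$, and $\gamma$, then $|\gamma-\alpha-\beta|\le C_0\Delta(\alpha,\beta)$, where
$$
\Delta(\alpha,\beta)=|\alpha^+\beta^-|+D(\alpha^-,\beta^-)+D(\alpha^+,\beta^+).
$$
Here $D(a,a')=|aa'|$ if $\min\{a,a'\}<0$, and $D(a,a')=0$ otherwise.

The function $\Delta$ is convex and positively homogeneous in each argument, hence subadditive in each. Also $\Delta(\alpha,\beta)\le|\alpha||\beta|$.

**Lemma 4.1.** (i) *For $(Z,\vartheta)$ near $(\bar Z(0),\theta_0)$, there is a unique nearby state with flow angle $\vartheta$ that is joined to the right state $Z$ by a forward wave. The strength is a $C^2$ function of $(Z,\vartheta)$. Its differential at $(\bar Z(0),\theta_0)$ is $dw_-+dw_+-2\,d\vartheta$.*

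(ii) *For $Z$ near $\bar Z(1)$, there is a unique nearby state on the shock polar that is joined to the left state $Z$ by a backward wave. The strength is a $C^2$ function of $Z$. Its differential at $\bar Z(1)$ is $-dw_--R\,dw_+$, where*
$$
0\le R=\frac{1-\Pi'}{1+\Pi'}\le e^{-4\kappa}.
$$

*Proof.* Use (R1) and the implicit function theorem. In (i), we solve $w_-+w_+=2\vartheta$ at the state $Z-me_+-\Psi_+$. In (ii), we solve $\theta=\Pi(P)$ at the state $Z+me_-+\Psi_-$, and note that
$$
2\,d(\theta-\Pi(P))=(1+\Pi')\,dw_-+(1-\Pi')\,dw_+.
$$
By (3.1), $R\le e^{-2\Pi'}\le e^{-2/M}=e^{-4\kappa}$. $\square$

## 5. Construction of Approximate Solutions

Let $h=1/N$ be small, $\xi_j=jh$, and $I_j=[\xi_j,\xi_{j+1})$. A *configuration* $(\vartheta,Z)$ consists of a wall angle $\vartheta$ and a function $Z$ that is a steady solution on each cell $I_j$, $0\le j<N$. It is *$\delta$-small* if $|\vartheta-\theta_0|+\sup|Z-\bar Z|\le\delta$.

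For small $\delta$, we solve a Riemann problem for (2.3) at each node $\xi_j$. We use (R2) for $0<j<N$, and Lemma 4.1 for $j=0,N$. Denote the solution by $\mathcal Z_j(\varsigma)$ and its strengths by $\alpha_j$, with $\alpha_0^-=\alpha_N^+=0$. Put $\|\alpha\|=\sum_j|\alpha_j|$.

By (3.7), $Z_j^*:=\mathcal Z_j(\xi_j)$ is the middle state for $0<j<N$. The state $Z_0^*$ has flow angle $\vartheta$, and $Z_N^*$ lies on the shock polar.

**Lemma 5.1.** *For small $\delta$, every $\delta$-small configuration satisfies*
$$
\sup|Z-\bar Z_\vartheta|+\max_j|Z_j^*-\bar Z_\vartheta(\xi_j)|\le C\|\alpha\|,\qquad T.V.\,Z\le C(1+\|\alpha\|).
$$

*Proof.* Write $Z_N^*=Z(1;p)$, in the notation of the proof of Lemma 3.2. Gronwall's inequality, applied from right to left, shows that $Z$ and the states $Z_j^*$ are within $C\|\alpha\|$ of $Z(\cdot\,;p)$. At $\xi=0$ this gives $|A(p)-\vartheta|\le C\|\alpha\|$. By (3.5), $|p-A^{-1}(\vartheta)|\le C\|\alpha\|$, and the first estimate follows. The second holds because $g$ is bounded. $\square$

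We change configurations by three kinds of *moves*.

* **Forward move in $I_j$.** Choose a state of the forward wave at $\xi_j$: an end state, or an intermediate state if the wave is a rarefaction. Replace $Z$ on $I_j$ by the steady solution $\tilde Z$ that takes this value at $\xi_j$. Then $\tilde Z(\xi_j)$ is joined to $Z(\xi_j+)$ by a forward wave of some strength $m$ between $0$ and $\alpha_j^+$. We say that this wave is *moved* to $\xi_{j+1}$. At $\xi_j$, the strengths become $\alpha_j-me_+$, and $Z_j^*$ is unchanged.
* **Backward move in $I_j$.** In the same way, choose a state of the backward wave at $\xi_{j+1}$ as the value $\tilde Z(\xi_{j+1})$. A part $m$ of $\alpha_{j+1}^-$ is moved to $\xi_j$.
* **Wall move.** Replace $\vartheta$ by another angle $\vartheta'$.

We now define the scheme. Let $k=h/\Lambda$ and $t_n=nk$. Let $a_0,a_1,\dots$ be independent and uniformly distributed in $(-\frac12,\frac12)$. Put $(\vartheta^n,Z^n)=(\theta_0,\bar Z)$ for $n\le0$. For $n\ge0$, pass from level $n$ to level $n+1$ as follows.

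1. If $a_n\ge0$, make a forward move in every cell, from right to left, choosing in $I_j$ the state $\mathcal Z_j(\xi_j+\Lambda a_n)$.
2. If $a_n<0$, make a backward move in every cell, from left to right, choosing in $I_j$ the state $\mathcal Z_{j+1}(\xi_{j+1}+\Lambda a_n)$.
3. In either case, finish with the wall move to $\vartheta^{n+1}=\theta_b(t_{n+1})$.

Because of the order of the moves, every Riemann solution sampled in this step is still the one of level $n$.

The approximate solution is $Z_h(t,\cdot)=Z^n$ for $t_n\le t<t_{n+1}$. We denote the corresponding boundary states $Z_0^*$ and $Z_N^*$ by $Z_h^{\rm w}(t)$ and $Z_h^{\rm s}(t)$.

## 6. Local Interaction Estimates

In this section and in Proposition 7.1, a prime marks the value after a move. A move in a cell changes the strengths only at the two ends of that cell.

**Lemma 6.1.** *Let $\delta$ and $h$ be small, and let the configurations before and after the move be $\delta$-small. Suppose that a $\lambda_\pm$-wave of strength $m$ is moved to $\xi_i$.*

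(i) *If $0<i<N$, then*
$$
|\alpha_i'-\alpha_i-me_\pm|\le C_0\Delta_*+\frac{\kappa}{12}h|m|,
$$
*where $\Delta_*=\Delta(me_+,\alpha_i)$ for a forward move and $\Delta_*=\Delta(\alpha_i,me_-)$ for a backward move.*

(ii) *If $i=N$, then $|\alpha_N'-\alpha_N|\le e^{-7\kappa/2}|m|$. If $i=0$, then $|\alpha_0'-\alpha_0|\le e^{\kappa/2}|m|$. In both cases $Z_i^*$ changes by at most $C|m|$.*

*A wall move changes $\alpha_0$ and $Z_0^*$ by at most $C|\vartheta'-\vartheta|$.*

*Proof.* Consider a forward move in $I_j$, so that $i=j+1$. At $\xi_j$ we have $Z-\tilde Z=me_++\Psi_+(m,Z)$, which has norm at most $\frac32|m|$. By (3.4) and Gronwall's inequality, $Z-\tilde Z$ changes by at most $\kappa h|m|/50$ across the cell. By (R1), $\Psi_+(m,Z)$ changes by at most $Chm^2$, and $|m|\le C\delta$. Hence
$$
Z-\tilde Z=me_++\Psi_+(m,Z)+r\quad\text{at }\xi_i-,\qquad |r|\le\frac{\kappa}{24}h|m|. \tag{6.1}
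$$
In other words, $\tilde Z(\xi_i)+r$ is joined to $Z(\xi_i-)$ by a forward wave of strength exactly $m$.

If $i<N$, apply (R3) to the three states $\tilde Z(\xi_i)+r$, $Z(\xi_i-)$, and $Z(\xi_i+)$. By (R2), removing $r$ from the left state changes the strengths by at most $2|r|$. This proves (i).

If $i=N$, then (6.1), Lemma 4.1(ii), and the mean value theorem give
$$
|\alpha_N'-\alpha_N|\le\big(R+C(\delta+h)\big)|m|\le e^{-7\kappa/2}|m|.
$$
A backward move is treated in the same way. At $i=0$, Lemma 4.1(i) gives the coefficient $1$ in place of $R$. The remaining assertions hold because the solutions in Lemma 4.1 are $C^1$ functions of their data. $\square$

## 7. The Glimm-Type Functional and the Convergence of the Approximate Solutions

Let $K_-(\xi)=e^{\kappa(1+\xi)}$ and $K_+(\xi)=e^{-\kappa\xi}$. These weights lie in $[\frac12,2]$. Each drops by at least $\kappa h/2$ across a cell in the direction in which its waves move. Define
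$$
L=\sum_j\big(K_-(\xi_j)|\alpha_j^-|+K_+(\xi_j)|\alpha_j^+|\big),\qquad Q=\sum_{i<j}\Delta(\alpha_i,\alpha_j),\qquad \Gamma=L+3C_0Q.
$$
Fix $\delta$ so small that (3.7) and Lemmas 2.2, 5.1, and 6.1 apply to $\delta$-small configurations.

**Proposition 7.1.** *There are $\varepsilon_1,c>0$ such that the following holds if $\|\alpha\|\le\varepsilon_1$ and the hypotheses of Lemma 6.1 are satisfied.*

(i) *Moving a wave $m$ to an interior node gives $\Gamma'\le\Gamma-\kappa h|m|/4$.*

(ii) *Moving it to a boundary node gives $\Gamma'\le\Gamma-c|m|$.*

(iii) *A wall move gives $\Gamma'\le\Gamma+C|\vartheta'-\vartheta|$.*

*Proof.* First split off the moved wave, and insert it as a separate entry in the ordered list $\alpha_0,\dots,\alpha_N$, between the two ends of its cell. This leaves $Q$ unchanged. Indeed, either one of the two pieces is zero or both are rarefactions of the same family.

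For (i), let $e=\alpha_i'-\alpha_i-me_\pm$. Replacing the two entries $me_\pm$ and $\alpha_i$ by $\alpha_i'$ removes their mutual term $\Delta_*$. By subadditivity,
$$
Q'-Q\le-\Delta_*+\|\alpha\||e|,\qquad L'-L\le-\frac\kappa2h|m|+2|e|.
$$
If $3C_0\varepsilon_1\le1$, Lemma 6.1(i) gives
$$
\Gamma'-\Gamma\le-\frac\kappa2h|m|-3C_0\Delta_*+3|e|\le-\frac\kappa4h|m|.
$$

For (ii), Lemma 6.1(ii) gives
$$
L'-L\le-(e^{-\kappa}-e^{-3\kappa/2})|m|\ \text{ at }\xi=1,\qquad L'-L\le-(e^{\kappa}-e^{\kappa/2})|m|\ \text{ at }\xi=0.
$$
In both cases $Q'-Q\le2\|\alpha\||m|$, which is absorbed if $\varepsilon_1$ is small.

Assertion (iii) follows from the last statement of Lemma 6.1. $\square$

**Corollary 7.2.** *Let $\varepsilon$ and $h$ be small. Start from $(\theta_0,\bar Z)$, and make any finite sequence of moves in which the wall angle has total variation at most $\varepsilon$. Then every configuration is $\delta$-small and satisfies*
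$$
\Gamma+\|\alpha\|+\sup|Z-\bar Z|\le C\varepsilon,\qquad T.V.\,Z\le C.
$$
*Moreover, $h\sum|m|\le C\varepsilon$, where the sum runs over all moved waves. The total variations of $Z_0^*$ and $Z_N^*$ along the sequence are at most $C\varepsilon$.*

*Proof.* Initially $\Gamma=0$. Suppose that Proposition 7.1 has applied to all moves so far. Then $\|\alpha\|\le2\Gamma\le C\varepsilon$, and by Lemma 5.1 the current configuration is $C\varepsilon$-small. The next move changes it by at most $C\varepsilon$. These constants do not depend on the number of moves, so for small $\varepsilon$ the proposition applies again. The last two assertions follow by summing the decreases in Proposition 7.1 and using Lemma 6.1(ii). $\square$

The scheme is therefore defined for all $n$ and every sequence $(a_n)$. The corollary also controls the variation along space-like mesh curves, which we need for (1.4).

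**Lemma 7.3.** *Let $n_0,\dots,n_{N-1}$ be integers with $|n_{j+1}-n_j|\le1$. Then the function equal to $Z^{n_j}$ on $I_j$ has total variation at most $C$.*

*Proof.* We may assume $n_j\ge0$. Run the scheme, but in the step from $n$ to $n+1$ make the move in $I_j$ only if $n<n_j$, and the wall move only if $n<n_0$. A move in $I_j$ depends only on that cell and on one neighboring cell or the wall angle. When the move is made, these are at level $n$, because $n_{j\pm1}\ge n$. Hence each move agrees with the corresponding move of the full scheme. The final configuration is the function in question, and Corollary 7.2 applies. $\square$

**Proposition 7.4.** *There are a sequence $(a_n)$, a sequence $h\to0$, and a constant $C_*$ such that*
$$
k\sum_{n\ge0}\|\alpha^n\|\le C_*, \tag{7.1}
$$
*$Z_h\to Z$ almost everywhere, and $Z_h^{\rm w}\to Z^{\rm w}$, $Z_h^{\rm s}\to Z^{\rm s}$ pointwise. For every convex entropy pair and every Lipschitz $\zeta\ge0$ with compact support in $\mathbb R\times[0,1]$,*
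$$
\iint(\eta\zeta_t+f\zeta_\xi+S\zeta)\,d\xi\,dt+\int\big(f(0,Z^{\rm w})\zeta(t,0)-f(1,Z^{\rm s})\zeta(t,1)\big)\,dt\ge0. \tag{7.2}
$$

*Proof.* We take $h=2^{-l}$ and write $\mathbb E_n$ for the expectation conditioned on $a_0,\dots,a_{n-1}$.

1\. By (3.7), all forward waves are moved entirely if $0<a_n<1/\Lambda$, and all backward waves if $-1/\Lambda<a_n<0$. The waves moved in step $n$ therefore satisfy $\mathbb E_n\sum|m|\ge\|\alpha^n\|/\Lambda$. Corollary 7.2 gives
$$
\mathbb E\Big[k\sum_n\|\alpha^n\|\Big]\le C\varepsilon.
$$
By Fatou's lemma, almost surely (7.1) holds along a subsequence for some $C_*$.

2\. Put $f_j^n=f(\xi_j,Z_j^*)$, with $Z_j^*$ taken at level $n$. Integrating (2.6) for $\mathcal Z_j$ over $[\xi_j,\xi_j+\Lambda/2]$, and using (3.7), we obtain
$$
h\int_0^{1/2}\big\{\eta(\mathcal Z_j(\xi_j+\Lambda a))-\eta(Z^n(\xi_j+))\big\}\,da\le k\big\{f_j^n-f(\xi_j,Z^n(\xi_j+))\big\}.
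$$
In the same way,
$$
h\int_{-1/2}^0\big\{\eta(\mathcal Z_{j+1}(\xi_{j+1}+\Lambda a))-\eta(Z^n(\xi_{j+1}-))\big\}\,da\le k\big\{f(\xi_{j+1},Z^n(\xi_{j+1}-))-f_{j+1}^n\big\}.
$$
Both $Z^n$ and $Z^{n+1}$ are steady on $I_j$, so $\eta(Z^{n+1})-\eta(Z^n)$ has derivative $O(|\alpha_j^n|+|\alpha_{j+1}^n|)$ there. Hence the two left sides add up to $\mathbb E_n\int_{I_j}\{\eta(Z^{n+1})-\eta(Z^n)\}\,d\xi$, with an error $O(h^2)(|\alpha_j^n|+|\alpha_{j+1}^n|)$. By Lemma 2.2(i), the increment of $f(\xi,Z^n(\xi))$ across $I_j$ equals $\int_{I_j}S(Z^n)\,d\xi$. Thus
$$
\begin{aligned}
&\int_{I_j}\{\eta(Z^{n+1})-\eta(Z^n)\}\,d\xi+k(f_{j+1}^n-f_j^n)\\
&\qquad\le k\int_{I_j}S(Z^n)\,d\xi+Y_j^n+C_\eta h^2(|\alpha_j^n|+|\alpha_{j+1}^n|),
\end{aligned} \tag{7.3}
$$
where
$$
Y_j^n=\int_{I_j}\eta(Z^{n+1})\,d\xi-\mathbb E_n\int_{I_j}\eta(Z^{n+1})\,d\xi.
$$
For $n<0$, (7.3) holds with $Y_j^n=0$.

3\. We now use Glimm's sampling argument. The quantity $Y_j^n$ is defined for every $\eta\in C^1(\mathcal R)$. It satisfies $\mathbb E_nY_j^n=0$ and $\sum_j|Y_j^n|\le Ch\|\eta\|_{C^1}$. For continuous $\zeta$ supported in $|t|\le T$, consider the bilinear expression
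$$
e_h(\eta,\zeta)=\sum_{n,j}\zeta(t_n,\xi_j)Y_j^n.
$$
It involves $O(1/h)$ values of $n$, and the terms with different $n$ are orthogonal. Hence
$$
|e_h|\le C_T\|\eta\|_{C^1}\|\zeta\|_\infty,\qquad \mathbb E\,e_h^2\le C_Th\|\eta\|_{C^1}^2\|\zeta\|_\infty^2.
$$
The second bound is summable over $h=2^{-l}$. So almost surely $e_h\to0$ for all $(\eta,\zeta)$ in a countable dense family, for each integer $T$. By the first bound, $e_h\to0$ for all $(\eta,\zeta)$. Fix a sequence $(a_n)$ with this property and the property in Step 1.

4\. We have $T.V.\,Z^n\le C$ and $\|Z^{n+1}-Z^n\|_{L^1}\le Ck$. The functions $Z_h^{\rm w}$ and $Z_h^{\rm s}$ have variation at most $C\varepsilon$. Helly's theorem gives the asserted convergence along a further subsequence.

Multiply (7.3) by $\zeta(t_n,\xi_j)$ for smooth $\zeta\ge0$, and sum by parts in $n$ and $j$. The last term of (7.3) contributes $O(h)$. So does replacing $f_j^n$ by $f(\xi,Z^n(\xi))$ on $I_j$, since the two differ by $O(h+|\alpha_j^n|)$. Letting $h\to0$ gives (7.2). Lipschitz test functions follow by approximation. $\square$

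The limits inherit the bounds of Corollary 7.2. The state $Z^{\rm s}$ lies on the shock polar, and $Z^{\rm w}$ has flow angle $\theta_b$ almost everywhere.

**Proof of Theorem 1.2(i).** We divide the proof into four steps.

1\. *The physical coordinates.* Replace $\zeta$ by $y\zeta/2$ in (7.2), and use $y=e^{t/2}$ as the variable:
$$
\iint\Big(\frac y2\eta\zeta_y+f\zeta_\xi-\frac M2\partial_{W_1}\mathcal E\,\zeta\Big)\,d\xi\,dy+\int\big(f(0,Z^{\rm w})\zeta(y,0)-f(1,Z^{\rm s})\zeta(y,1)\big)\,dy\ge0. \tag{7.4}
$$
The constant pairs $(\mathcal E,\mathcal Q)=\pm(0,1)$ show that, for $\zeta$ of either sign,
$$
\iint\Big(\frac y2V_1\zeta_y+(F_1-\xi V_1)\zeta_\xi\Big)\,d\xi\,dy+\int\Big(B'(y)\zeta(y,0)-\frac{\zeta(y,1)}{s(Z^{\rm s})}\Big)\,dy=0.
$$
Define
$$
x(y,\xi)=B(y)-\frac y2\int_0^\xi V_1(Z)\,d\xi'. \tag{7.5}
$$
In the last identity, take first $\zeta=\int_\xi^1\varphi(y,\xi')\,d\xi'$ with a test function $\varphi$, and then $\zeta=\zeta(y)$. We find that $x$ is locally Lipschitz, with
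$$
x_y=F_1-\xi V_1,\qquad x_\xi=-\frac y2V_1,\qquad \frac{d}{dy}x(y,1)=\frac1{s(Z^{\rm s})}. \tag{7.6}
$$
For $y<1$ we have $x=y\bar x_{\theta_0}(\xi)$.

Let $\chi$ be the inverse of $x(\cdot,1)$. Since $V_1$ is bounded between positive constants, $(y,\xi)\mapsto(x,y)$ is a locally bi-Lipschitz homeomorphism of $(0,\infty)\times[0,1]$ onto the layer
$$
\mathcal L=\{x>0,\ b(x)\le y\le\chi(x)\}.
$$
Let $U$ be the velocity of $Z$ in $\mathcal L$, and put $U=U_\infty$ for $y>\chi(x)$. The slope $s=\chi'=s(Z^{\rm s})$ satisfies the bounds in (1.5) by Corollary 7.2.

2\. *The entropy inequality.* Let $\phi\ge0$ vanish near the origin, and take $\zeta=\phi(x(y,\xi),y)$ in (7.4). By (7.6), the first integrand equals
$$
\tfrac y2V_1\big(\mathcal E\phi_x+\mathcal Q\phi_y+\nabla\mathcal E\cdot G\,\phi\big),
$$
and $\frac y2V_1$ is the Jacobian. On the two boundaries, $f\,dy=\mathcal Q\,dx-\mathcal E\,dy$. Add the divergence theorem for the constant state $U_\infty$ in $\{y>\chi(x)\}$. The left side of (1.3) is then at least
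$$
\int_0^\infty\big\{(\mathcal Q-s\mathcal E)(Z^{\rm s})-(\mathcal Q-s\mathcal E)(U_\infty)\big\}\phi(x,\chi(x))\,dx-\int_0^\infty(\mathcal Q-b'\mathcal E)(Z^{\rm w})\phi(x,b(x))\,dx.
$$
The first integral is nonnegative by (3.2). The second vanishes in both cases of Definition 1.1. A cutoff removes the restriction at the origin, because $U$ is bounded and $G$ is integrable there: $|G|\le C/y$ in $\mathcal L$, and $G=0$ outside.

3\. *The variation on vertical lines.* For almost every line $x=\text{const}$, we have $Z_h\to Z$ at almost every point of its intersection with $\mathcal L$. Along almost every such line, (7.6) and (3.7) give
$$
\frac{d\xi}{dt}=\frac{\rho u}{M}-\xi>2\Lambda.
$$
Take finitely many points of convergence on one of these lines. For small $h$, the time indices of any two of them differ by no more than their cell indices. So all the points lie on one mesh curve as in Lemma 7.3. Letting $h\to0$ bounds the essential variation on the line by $C$. The jump to $U_\infty$ adds a bounded amount.

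The equation $W_x=G-H_y$ now shows that $U\in BV_{\rm loc}$, and that $x\mapsto U(x,\cdot)$ is continuous in $L^1_{\rm loc}$ after a change on a null set. We take this representative, right-continuous in $y$. Then (1.4) holds for every $x$ by lower semicontinuity. Likewise, an almost-everywhere bound on the distance from $U$ to a continuous function holds on every vertical line.

4\. *Comparison with conical flows.* By (7.5) and (3.6), for $|\vartheta-\theta_0|\le d/2$,
$$
\frac xy-\bar x_\vartheta(\xi)=\frac{B(y)}y-\cot\vartheta-\frac12\int_0^\xi\big\{V_1(Z)-V_1(\bar Z_\vartheta)\big\}\,d\xi'.
$$
The function $\bar x_\vartheta$ has a Lipschitz inverse on $\bar x_\vartheta([-1,2])$. Therefore, almost everywhere in $\mathcal L$,
$$
|U(x,y)-\varpi_\vartheta(y/x)|\le C\Big(\Big|\frac{B(y)}y-\cot\vartheta\Big|+\|Z(2\ln y,\cdot)-\bar Z_\vartheta\|_\infty\Big), \tag{7.7}
$$
provided that the right side is small. For $\vartheta=\theta_0$ the right side is at most $C\varepsilon$. This completes the proof of (1.5). $\square$

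## 8. Asymptotic Behavior of Global Entropy Solutions

**Proof of Theorem 1.2(ii).** Put $\theta_\infty=\arctan b'_\infty$ and $\varepsilon(T)=T.V.\{\theta_b;[T,\infty)\}$, so that $\varepsilon(T)\to0$ as $T\to\infty$.

Let $T\ge1$ and let $h$ be small. By (7.1), there is a level $n_*$ with $T\le t_{n_*}\le2T$ and $\|\alpha^{n_*}\|\le2C_*/T$. For all $n\ge n_*$, Proposition 7.1 gives
$$
\|\alpha^n\|\le2\Gamma^n\le2\Gamma^{n_*}+C\varepsilon(T)\le C\big(C_*/T+\varepsilon(T)\big).
$$
Also $|\vartheta^n-\theta_\infty|\le\varepsilon(T)$. Apply Lemma 5.1 and let $h\to0$. For almost every $t>2T$, we obtain
$$
\|Z(t,\cdot)-\bar Z_{\theta_\infty}\|_\infty+|Z^{\rm s}(t)-\bar Z_{\theta_\infty}(1)|\le C\big(C_*/T+\varepsilon(T)\big). \tag{8.1}
$$

Hence $s_\infty=s(\bar Z_{\theta_\infty}(1))$ is the shock slope of $\varpi=\varpi_{\theta_\infty}$. The relations $\varpi(s_\infty)=\Theta(s_\infty)$ and $\varpi(b'_\infty)\cdot(-b'_\infty,1)=0$ then hold by the construction in §3.

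Since $B(y)/y\to\cot\theta_\infty$, estimates (7.7) and (8.1) give (1.6) for $X^*=0$. For any other $X^*$, the difference $y/(x-X^*)-y/x$ tends to zero uniformly in the layer as $x\to\infty$. As $\varpi$ is Lipschitz on a neighborhood of $[b'_\infty,s_\infty]$, (1.6) follows for every center. $\square$
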